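\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathcal{S}p}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
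\newcommand{\cU}{\mathcal{U}}

\title{The classification of constant spectral Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify constant spectral $G$-Mackey functors for every finite group $G$. A spectrum underlies one if and only if it is Eilenberg--MacLane at each prime $p$ dividing $|G|$. Up to equivalence, the remaining structure is a family of linear operators on its mod $p$ homotopy groups. These satisfy no relations and are indexed by the homology of explicit finite categories. This answers a question of Pan, who treated cyclic $p$-groups.

The classification follows from a computation of the structure ring $R_G$, whose positive part at such a prime is a free module on mod $p$ Moore spectra. The geometric input is a vanishing theorem for products in the cohomology of orbit spaces of equivariant classifying spaces.
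\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite group. The categorical fixed points of a genuine $G$-spectrum are related by restrictions and transfers. Following Pan \cite{Pan}, we call a genuine $G$-spectrum a \emph{constant spectral $G$-Mackey functor} if all its restrictions are equivalences. Equivalently, all its homotopy Mackey functors are constant. The spectra representing Bredon cohomology with constant coefficients are examples, and the maps between their shifts are the $\Z$-graded equivariant Steenrod operations.

A discrete constant Mackey functor is just an abelian group. A spectrum, on the other hand, may have many constant lifts or none. The central problem of \cite{Pan} is the following.

\begin{ques}[{\cite[Question 1.1]{Pan}}]\label{ques}
What structure on a spectrum makes it the fixed point spectrum of a constant spectral $G$-Mackey functor?
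\end{ques}

Pan proves that constant spectral $G$-Mackey functors are the modules over an $\mathbb E_1$-ring $R_G$. For $G=C_{p^n}$, Pan identifies $R_G$ with the free $\mathbb E_1$-algebra on an explicit $\mathbb E_0$-algebra, so that a lift amounts to a null homotopy of a certain map. That argument uses that the subgroups of $C_{p^n}$ form a chain, and the question is left open for other groups. Even for $C_p$, it is not determined there which spectra have a lift, or when two lifts are equivalent.

We answer Question \ref{ques} for all finite groups. For $n\geqslant2$, let $\cO_n(G)$ be the category of transitive $(G\times\Sigma_n)$-sets whose stabilizers $\Gamma$ have the property that $\Gamma\cap\Sigma_n$ is not transitive on $\{1,\dots,n\}$. It is equivalent to a finite category. For a prime $p$ dividing $|G|$, set
\[r_j(G,p):=\sum_{d\geqslant1}\dim_{\Fp}\widetilde H_{j-1}\bigl(|\cO_{p^d}(G)|;\Zp\bigr).\]
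We will see that these homology groups are $\Fp$-vector spaces, and that only the terms with $d<j$ contribute.

\begin{thm}[{Theorem \ref{thm:classification}}]\label{thm:intro}
For each prime $p$ dividing $|G|$, there are a graded set $W_p$ with $r_j(G,p)$ elements of degree $j$ and natural operations
\[w:\pi_*(X;\Fp)\to\pi_{*+|w|}(X;\Fp),\qquad w\in W_p,\]
on constant spectral $G$-Mackey functors $X$, with the following properties.
\begin{itemize}
\item[(1)] A spectrum underlies a constant spectral $G$-Mackey functor if and only if its localization at each prime dividing $|G|$ is a generalized Eilenberg--MacLane spectrum.
\item[(2)] On such a spectrum, every family of $\Fp$-linear maps of the above degrees, for all $p$ dividing $|G|$, is the family of operations of a constant lift.
\item[(3)] Two constant spectral $G$-Mackey functors are equivalent if and only if some equivalence of their underlying spectra commutes with all the operations.
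\end{itemize}
\end{thm}

\begin{rem}
Informally, a constant spectral $G$-Mackey functor consists of
\begin{itemize}
\item a spectrum that is Eilenberg--MacLane at the primes dividing $|G|$,
\item an arbitrary list of linear operators on its mod $p$ homotopy groups at these primes.
\end{itemize}
There are no obstructions, and no higher coherence data affect the equivalence class. No boundedness or finiteness is assumed. By (1), none of $\Sph$, $ku$ and $MU$ has a constant lift for any nontrivial group.
\end{rem}

Theorem \ref{thm:intro} is deduced from a computation of $R_G$. After inverting $|G|$, this ring is the sphere (Lemma \ref{lem:basic}). At the other primes we have the following.

\begin{thm}[{Theorem \ref{thm:ring} and Proposition \ref{prop:operations}}]
Let $p$ divide $|G|$, and put $R=(R_G)_{(p)}$ and $M=\bigoplus_{w\in W_p}\Sigma^{|w|-1}\Sph/p$. There is a cofiber sequence of left $R$-modules
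\[R\otimes M\to R\to\Zp\]
that splits on underlying spectra. Hence $R\simeq\bigoplus_{m\geqslant0}\Zp\otimes M^{\otimes m}$ as a spectrum. The algebra of natural stable operations on the mod $p$ homotopy of $R$-modules is
\[\Fp\langle\beta,W_p\rangle/(\beta^2),\]
where $\beta$ is the Bockstein and the brackets denote a free associative algebra.
\end{thm}

We also compute the maps between $p$-local constant spectral Mackey functors by a long exact sequence of algebraic terms (Theorem \ref{thm:maps}).

The freeness above cannot come from a presentation like the one for cyclic $p$-groups. If $G$ has a noncyclic Sylow subgroup, then $R_G$ is not free on any $\mathbb E_0$-algebra (Proposition \ref{prop:notfree}). It comes instead from the following vanishing theorem. Let $B$ be the unreduced suspension of the equivariant classifying space $B_GC_p$.

\begin{thm}[{Theorem \ref{thm:vanishing}}]
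Let $p$ divide $|G|$. For every pointed $G$-CW complex $L$ and every $d\geqslant1$, the map of orbit spaces
\[(B^{\wedge d}\wedge B\wedge L)/G\to B^{\wedge d}/G\wedge(B\wedge L)/G\]
is zero on reduced mod $p$ homology.
\end{thm}

The symmetric power filtration expresses the operations on constant Bredon cohomology in terms of the spaces $B^{\wedge d}$. Since $L$ is arbitrary, the vanishing theorem can be applied to the cofibers that it produces itself. Iterating, we obtain a free resolution of $\Zp$ over $R$ of length one.

\begin{rem}
The $\Z$-graded equivariant Steenrod algebra was computed additively for $C_p$ by Caruso \cite{Car}, and with its products for $C_{p^n}$ by Pan \cite[Theorem 5.4]{Pan}. For these groups, the numbers $r_j(G,p)$ are the ranks $r_j$ found by Pan (Remark \ref{rem:steenrod}). We do not give a closed formula for them in general.

Section \ref{sec:sym} assembles known methods. It uses Schwede's description of equivariant symmetric powers \cite{Sch}, the splitting of Steenrod and Dold \cite{Dol}, and the passage to iterated cyclic powers, as in \cite{Voe}. For $p$-groups, Sankar \cite{San} proved a finer mod $p$ splitting into Steinberg summands. Our use of ghost maps follows Christensen \cite{Chr}, and the resolution in Section \ref{sec:ring} is analogous to Golod's resolution in local algebra \cite{Gol}.
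\end{rem}

\medskip
\noindent\textbf{Notation and convention.}
We write $\Sp$ and $\Sp_G$ for the $\infty$-categories of spectra and genuine $G$-spectra, and $F$ and $F_G$ for their mapping spectra. Abelian groups are identified with their Eilenberg--MacLane spectra, and we suppress $\Sigma^\infty$. Modules are left modules. Koszul signs are omitted.

All $G$-spaces are $G$-CW complexes, and $T/G$ is the strict orbit space. A pointed $G$-space is $c$-connective if it is equivalent to one whose cells, other than the base point, have dimension at least $c$. For an unpointed $T$, we write $T^\diamond$ for the mapping cone of $T_+\to S^0$. We put $\widetilde EG=EG^\diamond$.

We write $\pi_j(X;\Fp)=[\Sigma^{j-1}\Sph/p,X]\cong\pi_j(X/p)$, and $\Lambda=\Fp\{1,\beta\}$ for the exterior algebra on the Bockstein. Homology of spaces and spectra is reduced and has coefficients in $\Fp$ unless stated otherwise.

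\section{Constant spectral Mackey functors}

In this section, we record the first properties of $R_G$ and prove a criterion for an $R_G$-module to be free.

Let $\Sp_G^{\const}\subseteq\Sp_G$ be the full subcategory of constant spectral $G$-Mackey functors. We call its objects \emph{constant}, and we use the same letter for a constant object and its underlying spectrum. This subcategory is the localization of $\Sp_G$ at the maps between orbits \cite[Remark 2.3]{Pan}. It is equivalent over $\Sp$ to $\Mod_{R_G}(\Sp)$ \cite[Theorem 2.9]{Pan}. The free module $R_G$ is the localization of the sphere $G$-spectrum, since both corepresent the forgetful functor.

For a pointed $G$-space $T$ and a constant $X$, the map $T\to T/G$ induces an equivalence
\begin{equation}\label{eq:orbit}
F(T/G,X)\simeq F_G(T,X),
\end{equation}
because it does so when $T=G/K_+$.

The next lemma confirms an expectation of \cite[Remark 4.9]{Pan}.

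\begin{lem}\label{lem:basic}
The ring $R_G$ is connective, $\pi_0R_G=\Z$, and the unit $\Sph\to R_G$ is an equivalence after inverting $|G|$.
\end{lem}

\begin{proof}
Constancy is a condition on homotopy Mackey functors, so the connective cover of $R_G$ in $\Sp_G$ is constant. The unit lifts to this cover, which exhibits $R_G$ as a retract of it.

The $\pi_0R_G$-modules are thus the Mackey functors whose restrictions are isomorphisms. In such a Mackey functor, the double coset formula forces each transfer to be multiplication by the index. So the forgetful functor to abelian groups is an equivalence, and $\pi_0R_G=\Z$.

Let $X$ be a spectrum on which $|G|$ is invertible. Its Borel $G$-spectrum with trivial action is constant \cite[Example 2.7]{Pan}. Since $G$ acts trivially on the underlying spectrum of $R_G$, we obtain
\[X\simeq F_G(R_G,X)\simeq F(BG_+\otimes R_G,X)\simeq F(R_G,X).\]
The inverse of this equivalence is restriction along the unit, which proves the last claim.
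\end{proof}

\begin{notn}
From now on, $p$ is a prime dividing $|G|$, and we put $R=(R_G)_{(p)}$. Let $H$ be the Eilenberg--MacLane $G$-spectrum of the constant Mackey functor on $\Zp$, and let $\cD$ be the derived category of $\Zp$. For $D\in\cD$, the $H$-module $\underline D=H\otimes_{\Zp}D$ is constant. It is the restriction of $D$ along the truncation $R\to\Zp$.
\end{notn}

By \eqref{eq:orbit}, every $H$-linear map $H\otimes T\to\underline D$ factors uniquely as
\begin{equation}\label{eq:linear}
H\otimes T\to H\otimes T/G\to\underline D,
\end{equation}
with the second map induced by a map $\Zp\otimes T/G\to D$ in $\cD$.

We call a spectrum \emph{Eilenberg--MacLane} if it underlies a $\Z$-module. Equivalently, all its Hurewicz maps are split injective, so this class is closed under retracts. By a \emph{Moore spectrum}, we mean a sum $N=\bigoplus_jM(A_j,j)$ of the usual Moore spectra of $\Zp$-modules $A_j$. Every object of $\cD$ has the form $\Zp\otimes N$.

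For Moore spectra $N$ and $N'$, the map
\begin{equation}\label{eq:moore}
[N',N]\to[N',\Zp\otimes N]\quad\text{is surjective.}
\end{equation}
Indeed, for $N'=M(A,j)$ the target is $\Hom(A,A_j)\oplus\mathrm{Ext}(A,A_{j+1})$, and both summands are realized by maps of Moore spectra.

\begin{defn}
A \emph{Moore approximation} of a $p$-local Eilenberg--MacLane spectrum $X$ is the restriction $\nu:N\to X$ of an equivalence $\Zp\otimes N\simeq X$, where $N$ is a Moore spectrum. A map $\varphi:X\to X'$ of $R$-modules is a \emph{ghost} if $\varphi g$ is null for every map of spectra $g$ from a Moore spectrum to $X$.
\end{defn}

If $X$ has a Moore approximation $\nu$, then \eqref{eq:moore} shows that $\varphi$ is a ghost if and only if $\varphi\nu$ is null. In particular, a map in $\cD$ that induces a ghost is null.

\begin{lem}\label{lem:free}
Let $Z$ be a bounded below $R$-module whose underlying spectrum is Eilenberg--MacLane. Suppose that every ghost $Z\to\underline D$, with $D\in\cD$, is null. Then $Z\simeq R\otimes N_0$ for a Moore spectrum $N_0$.
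\end{lem}

\begin{proof}
Choose a Moore approximation $N\to Z$, and put $D_0=\Zp\otimes_RZ$. Let $D$ be the cofiber of the induced map $\Zp\otimes N\to D_0$. The composite $Z\to\underline{D_0}\to\underline D$ vanishes on $N$, so it is a ghost and hence null. By adjunction, $D_0\to D$ is null. Therefore, $\Zp\otimes N\to D_0$ has a section.

Write $D_0=\Zp\otimes N_0$. By \eqref{eq:moore}, the section is induced by a map $N_0\to N$. The resulting map $R\otimes N_0\to Z$ becomes an equivalence after applying $\Zp\otimes_R-$. Both modules are bounded below, so it is an equivalence by Lemma \ref{lem:basic}.
\end{proof}

\section{The symmetric power filtration}\label{sec:sym}

In this section, we describe the $H$-module $H\otimes H$ in terms of equivariant classifying spaces.

\begin{con}\label{con:B}
Let $V=C_p$. Let $EV$ be the bar construction, a contractible topological abelian group containing $V$. Put $\bE=\mathrm{Map}(G,EV)$. The group $G$ permutes the coordinates, and $EV\subseteq\bE$ is the subgroup of constant functions, acting by translation.

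For $\Gamma\leq G\times V$, the space $\bE^\Gamma$ is a power of $EV$ if $\Gamma\cap V$ is trivial, and is empty otherwise. Thus $B_GV=\bE/V$ is the equivariant classifying space of $V$. It is a topological abelian group with $G$-action, and it contains $BV=EV/V$ with trivial action. We set
\[B=(B_GV)^\diamond=\bE^\diamond/V,\qquad Y=\bigvee_{d\geqslant1}B^{\wedge d}.\]
The fixed point spaces of $B$ are connected, so $B$ is $1$-connective.
\end{con}

Let $\cU$ be a complete $G$-universe, and let $\nu_n$ be the reduced permutation representation of $\Sigma_n$. The unit sphere of $\cU\otimes\nu_n$ is a universal space for the family $\cF_n$ of those $\Gamma\leq G\times\Sigma_n$ for which $\Gamma\cap\Sigma_n$ is not transitive \cite[Proposition 1.11]{Sch}. Define
\[\Theta_n=S^{\cU\otimes\nu_n}/\Sigma_n=(E\cF_n)^\diamond/\Sigma_n,\qquad\text{so that}\qquad\Theta_n/G\simeq|\cO_n(G)|^\diamond.\]

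For a pointed space $T$, write $\widetilde\Z[T]$ for its reduced free abelian group and $\SP^\infty T$ for its infinite symmetric product. We use the equivariant Dold--Thom theorem \cite{LF,dS} in the following form. The $G$-spectra $U\mapsto\SP^\infty S^U$ and $U\mapsto\widetilde\Z[S^U]$ both model $H\underline\Z$, and $U\mapsto\widetilde\Z[S^U\wedge T]$ models the module $H\underline\Z\otimes T$. Passing to colimits, $U\mapsto\widetilde\Z[E(U)]$ models $H\underline\Z\otimes E$ for a $G$-spectrum $E$ made of $G$-CW complexes.

\begin{prop}\label{prop:split}
There is an equivalence of left $H$-modules
\[H\otimes H\simeq H\oplus\bigoplus_{n\geqslant2}H\otimes\Theta_n,\]
in which the first summand is included by $H\otimes\Sph\to H\otimes H$.
\end{prop}

\begin{proof}
For a pointed set $T$, the monoid ring $\Z[\SP^\infty T]$ is the polynomial ring on the elements $x-1$, where $x$ ranges over the non-base points. Grading by polynomial degree gives an isomorphism
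\[\widetilde\Z[\SP^\infty T]\cong\bigoplus_{n\geqslant1}\widetilde\Z[T^{\wedge n}/\Sigma_n].\]
It is natural in $T$. Hence it extends to pointed $G$-spaces and commutes with the structure maps of the spectra obtained by taking $T=S^U$.

Now $(S^U)^{\wedge n}/\Sigma_n=S^U\wedge(S^{U\otimes\nu_n}/\Sigma_n)$. As $U$ varies, these spaces form the sphere spectrum for $n=1$, and a model for the suspension spectrum of $\Theta_n$ for $n\geqslant2$. Localizing at $p$ gives the claim.
\end{proof}

\begin{lem}\label{lem:retract}
If $n$ is not a power of $p$, then $H\otimes\Theta_n=0$. If $n=p^d$, then $H\otimes\Theta_n$ is an $H$-linear retract of $H\otimes B^{\wedge d}$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Sigma_n$. For a pointed $(G\times\Sigma_n)$-space $T$, summing over cosets gives a natural $G$-equivariant homomorphism $\widetilde\Z[T/\Sigma_n]\to\widetilde\Z[T/P]$. Its composite with the projection is multiplication by $[\Sigma_n:P]$. So $H\otimes\Theta_n$ is a retract of $H\otimes(E\cF_n)^\diamond/P$.

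If $n$ is not a power of $p$, then $P$ is not transitive, and $(E\cF_n)^\diamond$ is $(G\times P)$-contractible.

For $n=p^d$, write $P_d$ for $P$ and put $C_d=S^{\cU\otimes\nu_{p^d}}/P_d$, so that $C_0=S^0$. We have $P_d=P_{d-1}^p\rtimes V$ and $\nu_{p^d}\cong\nu_{p^{d-1}}^{\oplus p}\oplus\nu_p$. Moreover, $S^{\cU\otimes\nu_p}\simeq\bE^\diamond$ as $(G\times V)$-spaces. Therefore,
\[C_d\simeq(C_{d-1}^{\wedge p}\wedge\bE^\diamond)/V.\]
The diagonal $C_{d-1}\wedge\bE^\diamond\to C_{d-1}^{\wedge p}\wedge\bE^\diamond$ is a homeomorphism on the fixed points of subgroups containing $V$. For all other subgroups, both fixed point spaces are contractible. So the diagonal is a $(G\times V)$-equivalence, and $C_d\simeq C_{d-1}\wedge B\simeq B^{\wedge d}$.
\end{proof}

\begin{cor}\label{cor:coaction}
There is a map of $G$-spectra $c:H\to H\otimes Y$ with the following property. For a pointed $G$-space $T$ and $D\in\cD$, every map of $G$-spectra $\varphi:H\otimes T\to\underline D$ can be written as
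\[\varphi=\varphi_1+\varphi_2\circ(c\otimes T),\]
where $\varphi_1:H\otimes T\to\underline D$ and $\varphi_2:H\otimes(Y\wedge T)\to\underline D$ are $H$-linear.
\end{cor}

\begin{proof}
By Proposition \ref{prop:split} and Lemma \ref{lem:retract}, there is an $H$-linear split injection $H\otimes H\to H\oplus(H\otimes Y)$ that is the identity on the first summand. Compose it with the right unit $H\to H\otimes H$. The first component of the composite preserves the unit, so it is the identity of $H$. Let $c$ be the second component.

Every $\varphi$ is the composite of the right unit and an $H$-linear map $H\otimes H\otimes T\to\underline D$. The latter extends along the split injection.
\end{proof}

\section{Products in orbit spaces}

The goal of this section is the vanishing theorem (Theorem \ref{thm:vanishing}). The idea is to form the orbit space of $\bE^\diamond\wedge L$ by $G$ first, and to study the remaining action of $V$.

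\begin{notn}
For pointed $G$-spaces $L$ and $L'$, let
\[\Delta_{L,L'}:(L\wedge L')/G\to L/G\wedge L'/G\]
be the projection. We set
\[\Psi(L)=\bigl((\bE^\diamond\wedge L)/G\bigr)^V,\]
and we let $\eta_L:L/G\to\Psi(L)$ be induced by $S^0\to\bE^\diamond$.
\end{notn}

We will use twice that, for the universal space $E$ of a family, the two inclusions $E^\diamond\to E^\diamond\wedge E^\diamond$ are equivariantly homotopic. They agree on $S^0$, and the target has contractible fixed points for the stabilizers of all remaining cells.

\begin{lem}\label{lem:join}
There is a natural equivalence
\[(B\wedge L)/G\simeq BV^\diamond\wedge\Psi(L)\]
with the following properties.
\begin{itemize}
\item[(1)] The map $BV^\diamond\wedge L/G\to(B\wedge L)/G$ induced by $BV\subseteq B_GV$ corresponds to $1\wedge\eta_L$.
\item[(2)] The map $\Delta_{B\wedge L,L'}$ corresponds to the smash product of $BV^\diamond$ with the projection $\Psi(L\wedge L')\to\Psi(L)\wedge L'/G$.
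\item[(3)] The translation action of $BV$ on $B$ corresponds to a diagonal action on $BV^\diamond\wedge\Psi(L)$, which is translation on the first factor.
\end{itemize}
In particular, the reduced integral homology of $(B\wedge L)/G$ is killed by $p$. If $L$ is $c$-connective, then $(B\wedge L)/G$ is $(c+2)$-connective.
\end{lem}

\begin{proof}
Let $T$ be a pointed $V$-space whose underlying space is contractible. The maps
\[T\to EV^\diamond\wedge T\leftarrow EV^\diamond\wedge T^V\]
are $V$-equivalences, as one checks on underlying spaces and on fixed points. They give a natural equivalence $T/V\simeq BV^\diamond\wedge T^V$. If $T$ is the smash product of $EV^\diamond$ with a trivial $V$-space, this equivalence is homotopic to the identity.

Since $\bE^\diamond$ is $G$-contractible, we may take $T=(\bE^\diamond\wedge L)/G$. This gives the equivalence in the statement. Properties (1) and (2) follow from naturality for the $V$-maps
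\[EV^\diamond\wedge L/G\to T\qquad\text{and}\qquad(\bE^\diamond\wedge L\wedge L')/G\to T\wedge L'/G.\]
For (3), note that $EV$ acts on $T$ by translation, extending the action of $V$. It preserves $T^V$ because it is abelian. Both maps in the zigzag are $EV$-equivariant for the diagonal actions, and we pass to $V$-orbits.

Finally, $BV^\diamond$ is $2$-connective and $\Z\otimes BV^\diamond$ is a sum of shifts of $\Fp$. If $L$ is $c$-connective, then so is $\Psi(L)$.
\end{proof}

The next lemma is where we use that $p$ divides $|G|$.

\begin{lem}\label{lem:null}
The map $\eta_{S^0}$ is null. The map $Y/G\to(Y\wedge\widetilde EG)/G$ is injective on homology.
\end{lem}

\begin{proof}
Choose a subgroup $K\leq G$ and an isomorphism $K\cong V$. Its graph fixes a point of $\bE$, whose image in $\bE/G$ is fixed by $V$. Thus $\Psi(S^0)=((\bE/G)^V)^\diamond$ is connected, and $\eta_{S^0}$ is null.

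By Lemma \ref{lem:join}(1), the map $BV^\diamond\to B/G$ is null. Hence $(BV^\diamond)^{\wedge d}\to B^{\wedge d}/G$ is null for $d\geqslant1$, since it factors through $(BV^\diamond)^{\wedge(d-1)}\wedge B/G$.

The $G$-map $(BV^\diamond)^{\wedge d}\to B^{\wedge d}$ is an underlying equivalence, so it induces an equivalence on homotopy orbits. It follows that $(B^{\wedge d}\wedge EG_+)/G\to B^{\wedge d}/G$ factors through the null map above. The second claim now follows from the cofiber sequence $EG_+\to S^0\to\widetilde EG$.
\end{proof}

\begin{lem}\label{lem:injective}
If $X=B\wedge L$ for a pointed $G$-space $L$, then $\eta_X$ is injective on homology.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the augmentation ideal of the Pontryagin ring $H_*(BV_+)$. The connecting map $BV^\diamond\to\Sigma BV_+$ identifies $H_{*+1}(BV^\diamond)$ with $\mathfrak m$ as a module over this ring.

The group $B_GV$ acts on $X$ by translation on the factor $B$. Consider the composite
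\[BV^\diamond\wedge X/G\to(B\wedge X)/G\to\Sigma(B_GV_+\wedge X)/G\to\Sigma X/G,\]
in which the last map is the action. On homology, it sends $\gamma\otimes z$ to $\gamma\cdot z$, for $\gamma\in\mathfrak m$ and $z\in H_*(X/G)$. By Lemma \ref{lem:join}(1), the first map is $1\wedge\eta_X$. Therefore, every $z$ in the kernel of $(\eta_X)_*$ satisfies $\mathfrak m\cdot z=0$.

By Lemma \ref{lem:join}(3), we have an isomorphism
\[H_{*+1}(X/G)\cong\mathfrak m\otimes H_*(\Psi(L))\]
for the diagonal action on the right. Let $z\neq0$, and let $z_j\in\mathfrak m\otimes H_j(\Psi(L))$ be its nonzero component with $j$ minimal. For any $\gamma\in\mathfrak m$, the component of $\gamma\cdot z$ in $\mathfrak m\otimes H_j(\Psi(L))$ is $(\gamma\otimes1)z_j$.

The ring $H_*(BV_+)$ is a divided power algebra on one generator, tensored with an exterior generator when $p$ is odd. Multiplication by its divided power class of degree $2p^e$ is injective in degrees below $2p^e$. Taking this class for $\gamma$, with $e$ large, gives $\gamma\cdot z\neq0$. So the kernel is zero.
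\end{proof}

\begin{thm}\label{thm:vanishing}
For every pointed $G$-space $L$ and every $d\geqslant1$, the map $\Delta_{B^{\wedge d},B\wedge L}$ is zero on homology.
\end{thm}

\begin{proof}
We use induction on $d$, for all $L$ at once. Put $L_1=B^{\wedge(d-1)}$ and $X=B\wedge L$. Consider the two composites
\begin{align*}
\Psi(L_1\wedge X)&\xrightarrow{\ \pi\ }\Psi(L_1)\wedge X/G\xrightarrow{1\wedge\eta_X}\Psi(L_1)\wedge\Psi(X),\\
\Psi(L_1\wedge X)&\xrightarrow{\ \pi'\ }L_1/G\wedge\Psi(X)\xrightarrow{\eta_{L_1}\wedge1}\Psi(L_1)\wedge\Psi(X),
\end{align*}
where $\pi$ and $\pi'$ are the projections. They are induced by the two inclusions $\bE^\diamond\to\bE^\diamond\wedge\bE^\diamond$, so they are homotopic. By Lemma \ref{lem:join}(2), up to reordering factors,
\[BV^\diamond\wedge\pi\simeq\Delta_{B\wedge L_1,X},\qquad BV^\diamond\wedge\pi'\simeq\Delta_{L_1,B\wedge X}.\]

The second composite is zero on homology. For $d=1$, this holds because $\eta_{S^0}$ is null (Lemma \ref{lem:null}). For $d>1$, the inductive hypothesis and the K\"unneth theorem show that $\pi'$ is zero on homology.

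Thus the first composite is zero on homology. By Lemma \ref{lem:injective}, so is $\pi$, and hence so is $\Delta_{B\wedge L_1,X}$.
\end{proof}

\section{The structure ring \texorpdfstring{$R_G$}{RG}}\label{sec:ring}

In this section, we compute $R=(R_G)_{(p)}$. We build a tower of constant $G$-spectra over $H$ in which every ghost is killed at the next stage. Each attaching map passes through an auxiliary $G$-spectrum that is not constant. This lets us write down the whole tower at once.

\begin{con}\label{con:spaces}
We define cofiber sequences of pointed $G$-spaces
\[S_m\to T_m\to Q_m,\qquad m\geqslant0,\]
with $G$ acting trivially on $T_m$. Start with $S_0=*$ and $T_0=Q_0=S^0$. Inductively, set
\[S_{m+1}=Y\wedge\widetilde EG\wedge Q_m,\qquad T_{m+1}=S_{m+1}/G,\]
and let $Q_{m+1}$ be the mapping cone of the projection.

For $m\geqslant1$, the space $S_m$ has the form $B\wedge L$ and is non-equivariantly contractible. By Lemma \ref{lem:join} and induction, $S_m$ is $(2m-1)$-connective, while $T_m$ and $Q_m$ are $2m$-connective.

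Applying $\Sigma^{-m}H\otimes-$, we obtain cofiber sequences of $G$-spectra
\[F_m\to A_m\to P_m\xrightarrow{\partial_m}\Sigma F_m.\]
Here $A_m$ is constant, $A_0=H$, and the underlying spectrum of $F_m$ is zero. Using the map $c$ of Corollary \ref{cor:coaction}, define
\[f_m:P_m\xrightarrow{\ c\ }\Sigma^{-m}H\otimes(Y\wedge Q_m)\to\Sigma^{-m}H\otimes S_{m+1}=\Sigma F_{m+1}.\]
Finally, let $\chi_m$ be the composite $A_m\to P_m\to\Sigma F_{m+1}\to\Sigma A_{m+1}$. It is null on underlying spectra.
\end{con}

\begin{lem}\label{lem:universal}
Every ghost $A_m\to\underline D$, with $D\in\cD$, factors through $\chi_m$.
\end{lem}

\begin{proof}
We first show that the composite
\[u:(Y\wedge T_m)/G\to(Y\wedge\widetilde EG\wedge T_m)/G\to(Y\wedge\widetilde EG\wedge Q_m)/G=T_{m+1}\]
is injective on homology. The first map is injective by Lemma \ref{lem:null}, since $G$ acts trivially on $T_m$. The second is the identity for $m=0$. For $m\geqslant1$, we must show that
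\[(Y\wedge\widetilde EG\wedge S_m)/G\to(Y\wedge\widetilde EG)/G\wedge T_m\]
is zero on homology. As $S_m$ is non-equivariantly contractible, $S_m\to\widetilde EG\wedge S_m$ is a $G$-equivalence. So this map factors through $\Delta_{Y,S_m}$, which is zero on homology by Theorem \ref{thm:vanishing}.

By Lemma \ref{lem:join}, the source and target of $\Zp\otimes u$ are sums of shifts of $\Fp$. The functor $\pi_*(-;\Fp)$ identifies the homotopy category of such objects of $\cD$ with that of free graded $\Lambda$-modules. Free $\Lambda$-modules are injective. Therefore, $\Zp\otimes u$ is split injective in $\cD$.

The map $\Sigma^m\chi_m$ is the composite
\[H\otimes T_m\xrightarrow{\ c\ }H\otimes(Y\wedge T_m)\to H\otimes(Y\wedge T_m)/G\xrightarrow{\ u\ }H\otimes T_{m+1}.\]
Let $\varphi:A_m\to\underline D$ be a ghost. By Corollary \ref{cor:coaction}, the factorization \eqref{eq:linear} and the splitting of $\Zp\otimes u$, we can write $\varphi=\varphi_1+\lambda\chi_m$, where $\varphi_1$ and $\lambda$ are induced by maps in $\cD$. Since $\chi_m$ is a ghost, so is $\varphi_1$. Hence $\varphi_1$ is null.
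\end{proof}

\begin{con}\label{con:tower}
For $0\leqslant a\leqslant b\leqslant\infty$ with $a$ finite, define
\[Z_{[a,b]}=\mathrm{fib}\Bigl(\bigoplus_{a\leqslant m\leqslant b}P_m\to\bigoplus_{a\leqslant m\leqslant b}\Sigma F_m\Bigr).\]
The nonzero components of the map are the $\partial_m$ and, for $m<b$, the $f_m$. We write $Z_a=Z_{[a,\infty]}$ and $Z_{[a,a-1]}=0$. For finite $b$, there are cofiber sequences
\[A_b\to Z_{[a,b]}\to Z_{[a,b-1]},\qquad Z_{b+1}\to Z_a\to Z_{[a,b]}.\]
The first shows that $Z_{[a,b]}$ is constant. By Construction \ref{con:spaces}, the $G$-spectrum $Z_{b+1}$ is $b$-connective, so the second shows that $Z_a$ is constant.

The underlying spectrum of $Z_{[a,b]}$ is $\bigoplus_{a\leqslant m\leqslant b}A_m$, and the maps $Z_a\to Z_{[a,b]}$ are the projections on underlying spectra.
\end{con}

\begin{prop}\label{prop:noghost}
Every ghost $\varphi:Z_a\to\underline D$, with $D\in\cD$, is null.
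\end{prop}

\begin{proof}
Since $D$ is a product of shifts of its homotopy groups, we may assume that it is concentrated in one degree. Then $\varphi$ factors through $Z_{[a,b]}$ for large $b$. We show that if $\varphi$ factors through $Z_{[a,b]}$ with $b\geqslant a$, then it factors through $Z_{[a,b-1]}$. This suffices, as $Z_{[a,a-1]}=0$.

Let $\varphi_b:Z_{[a,b]}\to\underline D$ be a factorization. It is a ghost, because $Z_a\to Z_{[a,b]}$ has a section on underlying spectra. By Lemma \ref{lem:universal}, its restriction to $A_b$ is $\lambda\chi_b$ for some $\lambda:\Sigma A_{b+1}\to\underline D$. Consider the composite
\[\kappa:Z_{[a,b]}\to P_b\xrightarrow{f_b}\Sigma F_{b+1}\to\Sigma A_{b+1}.\]
Its restriction to $A_b$ is $\chi_b$. On $Z_a$, the map to $\Sigma F_{b+1}$ factors through $\partial_{b+1}$ by the definition of the fiber, so $\kappa$ vanishes on $Z_a$.

Thus $\varphi_b-\lambda\kappa$ is another factorization of $\varphi$. It vanishes on $A_b$, so it descends to $Z_{[a,b-1]}$.
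\end{proof}

We can now determine $R$. Let $W=W_p$ be a graded set with $r_j(G,p)$ elements of degree $j$.

\begin{thm}\label{thm:ring}
The numbers $r_j(G,p)$ are finite and vanish for $j\leqslant1$. The underlying spectrum of every $R$-module is Eilenberg--MacLane. There is a cofiber sequence of $R$-modules
\[R\otimes M\to R\to\Zp,\qquad M=\bigoplus_{w\in W}\Sigma^{|w|-1}\Sph/p,\]
that splits on underlying spectra. In particular, $R\simeq\bigoplus_{m\geqslant0}\Zp\otimes M^{\otimes m}$ as a spectrum.
\end{thm}

\begin{proof}
By Proposition \ref{prop:noghost}, both $Z_0$ and $Z_1$ satisfy the hypotheses of Lemma \ref{lem:free}. In the cofiber sequence $Z_1\to Z_0\to H$, the first term is $1$-connective, since each $A_m$ is $m$-connective. Therefore,
\[Z_0\simeq R\oplus(R\otimes N')\]
for a $1$-connective Moore spectrum $N'$.

It follows that $R$ is Eilenberg--MacLane, so its unit extends to a map of spectra $\sigma:\Zp\to R$. This is a section of the truncation. For an $R$-module $X$, the composite $X\to\Zp\otimes X\to R\otimes X\to X$ is the identity. Hence $X$ is Eilenberg--MacLane.

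The map $Z_0\to H$ is an isomorphism on $\pi_0$, and it is null on $R\otimes N'$ for degree reasons. So its fiber is
\[Z_1\simeq\tau_{\geqslant1}R\oplus(R\otimes N').\]
The hypotheses of Lemma \ref{lem:free} pass to retracts. Therefore, $\tau_{\geqslant1}R\simeq R\otimes M$ for some Moore spectrum $M$.

It remains to identify $M$. For $D\in\cD$, the spectrum $F(\Sigma M,D)$ is the fiber of $F_G(H,\underline D)\to F_G(\Sph,\underline D)$. By Proposition \ref{prop:split} and \eqref{eq:orbit}, this fiber is $\prod_{n\geqslant2}F(\Theta_n/G,D)$, naturally in $D$. Hence
\[\Sigma\Zp\otimes M\simeq\bigoplus_{n\geqslant2}\Zp\otimes|\cO_n(G)|^\diamond.\]
By Lemma \ref{lem:retract}, only the terms with $n=p^d$ are nonzero, and such a term is a retract of $\Zp\otimes B^{\wedge d}/G$. By Lemma \ref{lem:join}, it is $(d+1)$-connective and its homotopy groups are killed by $p$. These groups are finite, since $\cO_n(G)$ is equivalent to a finite category.

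Thus $H_{j-1}(M;\Zp)$ is an $\Fp$-vector space of finite dimension $r_j(G,p)$, and it vanishes for $j\leqslant1$. This identifies $M$. The last claim follows by iterating the splitting $R\simeq\Zp\oplus(R\otimes M)$.
\end{proof}

We conclude this section by showing that the description of $R_{C_{p^n}}$ in \cite[Theorem 4.6]{Pan} does not extend to any noncyclic $p$-group.

\begin{prop}\label{prop:notfree}
If a Sylow $p$-subgroup of $G$ is not cyclic, then $R_G$ is not the free $\mathbb E_1$-algebra on an $\mathbb E_0$-algebra.
\end{prop}

\begin{proof}
A Sylow $p$-subgroup $P$ has a quotient $C_p\times C_p$. External product, inflation, induction and localization give a colimit-preserving functor
\[\Sp_{C_p}\otimes\Sp_{C_p}\to\Sp_{C_p\times C_p}\to\Sp_P\to\Sp_G\to\Mod_{R_G}(\Sp).\]
The first three functors send pairs of orbits to orbits. So the composite inverts the maps between orbits in each variable, and it factors through modules over $R_{C_p}\otimes R_{C_p}$. It preserves the free module of rank one, which gives a ring map $R_{C_p}\otimes R_{C_p}\to R_G$ over $\Z$.

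By Theorem \ref{thm:ring}, the map $H_*(R_{C_p})\to H_*(H\Z)$ is surjective. The target contains two algebraically independent classes of even degree. Lift one to each tensor factor. Their images in $H_*(R_G)$ commute and are algebraically independent.

If $R_G$ were free on an $\mathbb E_0$-algebra, then $H_*(R_G)$ would be a free associative $\Fp$-algebra. In such an algebra, the centralizer of a nonscalar element is a polynomial ring in one variable \cite{Ber}. This is a contradiction.
\end{proof}

\section{The classification}

In this section, we deduce Theorem \ref{thm:intro} from Theorem \ref{thm:ring}. We abbreviate $h_*(X)=\pi_*(X;\Fp)$. This is an $\Fp$-vector space whenever $X_{(p)}$ is Eilenberg--MacLane.

Put $K=\Sigma^{-1}R/p=\Sigma^{-1}R_G/p$. For a constant $X$, we have $h_j(X)=[\Sigma^jK,X]^G$. Let $\cE=\cE_p$ be the graded algebra of natural stable operations on $h_*$, that is, the opposite of the graded endomorphism ring of $K$. It contains the Bockstein $\beta$ in degree $-1$. The $\cE$-module $h_*(K)$ is free of rank one.

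\begin{prop}\label{prop:operations}
There are operations $w\in\cE_{|w|}$, for $w\in W$, such that
\[\cE=\Fp\langle\beta,W\rangle/(\beta^2).\]
\end{prop}

\begin{proof}
Consider the cofiber sequence $\Sigma^{-1}R\to K\xrightarrow{q}R\xrightarrow{p}R$, and regard $q$ as an element of $h_0(R)$. Since $p$ kills $h_*(R)$, we get a short exact sequence of $\cE$-modules
\begin{equation}\label{eq:ses}
0\to h_*(\Sigma^{-1}R)\to\cE\to h_*(R)\to0.
\end{equation}
The first map sends $\Sigma^{-1}q$ to $\beta$, and the second sends $1$ to $q$.

By Theorem \ref{thm:ring}, we have $\tau_{\geqslant1}R\simeq\bigoplus_w\Sigma^{|w|}K$. Therefore,
\[h_*(R)=\Fp\cdot q\oplus\bigoplus_{w\in W}\cE\cdot\bar w,\]
where each $\bar w$ has degree $|w|$ and generates a free $\cE$-module. Choose $w\in\cE$ with $wq=\bar w$. Then \eqref{eq:ses} gives
\[\cE=\Lambda\oplus\bigoplus_{w\in W}\cE w\oplus\bigoplus_{w\in W}\cE w\beta,\]
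and the summands $\cE w$ and $\cE w\beta$ are free of rank one. The algebra $\cE$ is bounded below, and the elements $w$ and $w\beta$ have positive degree. By induction on the degree, the words $\beta^{\epsilon_0}w_1\beta^{\epsilon_1}\cdots w_m\beta^{\epsilon_m}$ with $\epsilon_i\in\{0,1\}$ form a basis of $\cE$.
\end{proof}

We fix such operations for each prime $p$ dividing $|G|$. Thus an $\cE$-module is a graded $\Lambda$-module $U$ together with arbitrary linear operators indexed by $W$. For such a module, the sequence
\begin{equation}\label{eq:res}
0\to\cE\otimes\Fp\{W\}\otimes U\xrightarrow{\ \delta\ }\cE\otimes_\Lambda U\to U\to0,\qquad\delta(e\otimes w\otimes u)=ew\otimes u-e\otimes wu,
\end{equation}
is exact. To see this, note that $\cE\otimes_\Lambda U$ is the direct sum of $U$ and the subspaces $\cE w\otimes U$, and filter by the number of letters from $W$.

\begin{lem}\label{lem:freehomotopy}
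For every spectrum $N$, the section $\sigma:\Zp\to R$ induces an isomorphism of $\cE$-modules
\[\cE\otimes_\Lambda H_*(N)\cong h_*(R_G\otimes N).\]
\end{lem}

\begin{proof}
The map $\sigma\otimes N$ induces a $\Lambda$-linear map $H_*(N)=h_*(\Zp\otimes N)\to h_*(R\otimes N)$, which we extend $\cE$-linearly. Both sides are homology theories in $N$ that preserve sums, since $\cE$ is a free right $\Lambda$-module. For $N=\Sph$, we get the isomorphism $\cE/\cE\beta\cong h_*(R)$ of \eqref{eq:ses}.
\end{proof}

\begin{con}\label{con:XN}
Let $N$ be a spectrum. Suppose that, for each $p$ dividing $|G|$, we are given an $\cE_p$-module structure on $U_p=H_*(N;\Fp)$ extending its $\Lambda$-module structure.

The source of $\delta$ in \eqref{eq:res} is a free $\cE_p$-module. By Lemma \ref{lem:freehomotopy}, we can therefore realize $\delta$ by a map $K_p^N\to R_G\otimes N$, where $K_p^N$ is a sum of shifts of $\Sigma^{-1}R_G/p$. Define a constant spectral $G$-Mackey functor by
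\[X(N)=\mathrm{cof}\Bigl(\bigoplus_{p\,\mid\,|G|}K_p^N\to R_G\otimes N\Bigr).\]
By \eqref{eq:res}, we have $\pi_*(X(N);\Fp)\cong U_p$ as $\cE_p$-modules. By Lemma \ref{lem:basic}, the map $N\to X(N)$ is an equivalence after inverting $|G|$.
\end{con}

\begin{thm}\label{thm:classification}
Let $G$ be a finite group.
\begin{itemize}
\item[(1)] A spectrum $X$ has a constant lift if and only if $X_{(p)}$ is Eilenberg--MacLane for all $p$ dividing $|G|$.
\item[(2)] For such an $X$, any linear operators on the groups $\pi_*(X;\Fp)$, indexed by the graded sets $W_p$, are the operations of a constant lift.
\item[(3)] Two constant spectral $G$-Mackey functors are equivalent if and only if some equivalence of underlying spectra commutes with the operations.
\end{itemize}
\end{thm}

\begin{proof}
The condition in (1) is necessary by Theorem \ref{thm:ring}. Its sufficiency will follow from (2). Below, $p$ ranges over the primes dividing $|G|$.

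Suppose that $X$ satisfies this condition. Then $X$ is the fiber product over $X_{\mathbb Q}$ of $X[|G|^{-1}]$ and the spectra $X_{(p)}$. Choose Moore approximations $N_p\to X_{(p)}$, and let $N$ be the fiber product in which each $X_{(p)}$ is replaced by $N_p$. We get a map $\nu:N\to X$ that is an equivalence after inverting $|G|$, and that localizes to the chosen Moore approximation at each $p$.

The equivalences $\Zp\otimes N\simeq X_{(p)}$ identify $U_p=H_*(N;\Fp)$ with $\pi_*(X;\Fp)$. By \eqref{eq:moore}, every class in $U_p$ comes from $\pi_*(N;\Fp)$, and on such classes the identification is induced by $\nu$.

For (2), use the given operators to form $X(N)$. Consider the maps
\begin{gather*}
X[|G|^{-1}]\simeq N[|G|^{-1}]\to X(N)[|G|^{-1}],\\
X_{(p)}\simeq\Zp\otimes N\xrightarrow{\ \sigma\ }R\otimes N\to X(N)_{(p)}.
\end{gather*}
They agree rationally, so they glue to a map of spectra $X\to X(N)$. This map is an equivalence after inverting $|G|$, and it induces the identity of $U_p$ on mod $p$ homotopy. So it is an equivalence that carries the given operators to the operations of $X(N)$.

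For (3), let $X$ be constant, and form $X(N)$ using the operations of $X$. The map $\nu$ extends to a module map $\varepsilon:R_G\otimes N\to X$. On mod $p$ homotopy, $\varepsilon$ is $\cE_p$-linear. It is the identity on $1\otimes U_p$, because these classes come from $N$ and $\sigma$ preserves the unit. Thus $\varepsilon$ induces the action map $\cE_p\otimes_\Lambda U_p\to U_p$.

A module map out of $K_p^N$ is determined by its effect on mod $p$ homotopy, so $\varepsilon$ vanishes on each $K_p^N$. It therefore extends to a map $X(N)\to X$. This is an equivalence modulo each $p$ and after inverting $|G|$, hence an equivalence.

Finally, let $X\to X'$ be an equivalence of underlying spectra that commutes with the operations. We can use the same $N$ and the same modules $U_p$ for both, so $X\simeq X(N)\simeq X'$ in $\Sp_G$. The converse holds because the operations are natural.
\end{proof}

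The same presentation computes maps.

\begin{thm}\label{thm:maps}
Let $X$ and $X'$ be $p$-local constant spectral $G$-Mackey functors, and choose $\Zp$-module structures on their underlying spectra. There is a long exact sequence
\[\cdots\to[\Sigma^jX,X']^G\to[\Sigma^jX,X']_{\cD}\xrightarrow{\ d\ }\prod_{w\in W}\Hom_{\Fp}(h_*X,h_{*+j+|w|}X')\to[\Sigma^{j-1}X,X']^G\to\cdots\]
with $d(f)=(wf_*-f_*w)_{w\in W}$. The kernel of the first map consists of the ghosts, and the composite of two ghosts is null.
\end{thm}

\begin{proof}
Write $X=\Zp\otimes N$ in $\cD$, with $N$ a Moore spectrum. The proof of Theorem \ref{thm:classification} gives a cofiber sequence of $R$-modules
\[K_p^N\to R\otimes N\to X.\]
Map it into $X'$ and use $[\Sigma^jN,X']=[\Sigma^jX,X']_{\cD}$. The formula for $d$ is the formula for $\delta$ in \eqref{eq:res}.

A map out of $X$ is a ghost if and only if it vanishes on $N$, that is, if and only if it factors through $\Sigma K_p^N$. This module is free on a Moore spectrum, so a second ghost kills every map out of it.
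\end{proof}

\begin{rem}\label{rem:steenrod}
Take $X=X'=\underline{\Fp}$. Then $h_*(X)$ has dimension one in degrees $0$ and $1$ and vanishes otherwise. Every $w$ acts by zero, since $|w|\geqslant2$, so $d=0$. Hence the $\Z$-graded equivariant Steenrod algebra $\mathscr A_G^*$ has Poincar\'e series
\[1+x+(1+x)^2\sum_jr_j(G,p)\,x^j.\]
For $G=C_{p^n}$, comparison with \cite[Theorem 5.4]{Pan} shows that $r_j(G,p)$ is the number $r_j$ computed there.

For example, when $G=C_2$, Lemma \ref{lem:join} gives $|\cO_2(G)|^\diamond\simeq\Sigma\mathbb{RP}^\infty\wedge\Sigma\mathbb{RP}^\infty$. The bottom homology class of this space gives an operation of degree $4$. This agrees with the values $r_3=0$ and $r_4=1$ of Pan's formula.
\end{rem}

\end{document}
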